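\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\def\OO{\mathcal O}
\def\R{\mathbb R}
\def\Z{\mathbb Z}

\begin{document}

\title[Commuting idempotents]{Commuting idempotents in wreath products:\\
asymptotics by log-concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 05A16; Secondary 05A15, 20M20}
\keywords{Commuting idempotents, transformation semigroups, wreath products,
log-concavity, Laplace's method}

\begin{abstract}
We give a short proof of the asymptotic formula of Krattenthaler and M\"uller
({\it J. Combin. Theory Ser.~A} {\bf105} (2004), 291--334) for the number of
pairs of commuting idempotents in $H\wr T_n$, where $H$ is a finite group and
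$T_n$ is the full transformation semigroup. The underlying triple sum turns out
to have a log-concave summand, apart from a negligible set of terms, so that it
can be evaluated by dominated convergence. We also correct the relative error
$\OO(1/n)$ stated for the passage from connected pairs to all pairs: this error
is asymptotic to $4\log^2n/(|H|n)$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
\noindent
Let $T_n$ be the semigroup of all maps of $[n]=\{1,\dots,n\}$ into itself. The
number $U_n$ of idempotents in $T_n$ satisfies
\begin{equation}\label{eq:idem}
\sum_{n\ge0}U_n\frac{z^n}{n!}=\exp(ze^z),
\end{equation}
and its asymptotic behaviour was found by Harris and Schoenfeld \cite{HS}. For
the exact enumeration of solutions of other equations in $T_n$, see
\cite{DM} and the recent paper \cite{Al}.

Fix a finite group $H$ of order $h$. Krattenthaler and M\"uller \cite{KM}
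studied equations in the wreath product $H\wr T_n$. Most of their paper is
devoted to the number $a(n)$ of solutions of the system
\begin{equation}\label{eq:XY}
X^2=X,\qquad Y^2=Y,\qquad XY=YX.
\end{equation}
Their analogue of \eqref{eq:idem} is
\begin{equation}\label{eq:GF}
\sum_{n\ge0}a(n)\frac{z^n}{n!}
=\exp\bigg(\sum_{n\ge1}h^{n-1}c(n)\frac{z^n}{n!}\bigg),
\end{equation}
where, with $0^0=1$,
\begin{equation}\label{eq:c}
c(n)=\sum_{\substack{r,s,t\ge0\\ r+s+t\le n}}
\frac{n!\,r^{n-r-s-t}s^{n-r-s+1}}{r!\,s!\,t!\,(n-r-s-t)!}.
\end{equation}
Unlike \eqref{eq:idem}, these series diverge. The main result on \eqref{eq:XY},
\cite[Theorems~8 and~10]{KM}, is that $a(n)\sim h^{n-1}c(n)$ and
\begin{equation}\label{eq:casy}
c(n)\sim e^{\frac n{s_n}(n-r_n+\frac12)-3n+2r_n+2s_n+t_n+1}
\Big(\frac n{s_n}\Big)^n\frac{r_n^{1/2}s_n^{3/2}}n,
\end{equation}
with $(r_n,s_n,t_n)$ defined by Equations \eqref{eq:r}--\eqref{eq:t} below.

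Our purpose is to give a simple, self-contained proof of this result. One part
of its statement has to be corrected. In \cite[Theorem~10]{KM} it is asserted
that $a(n)=h^{n-1}c(n)(1+\OO(1/n))$. \emph{This error term is false.} We prove
instead the sharp estimate
\begin{equation}\label{eq:aasy}
a(n)=h^{n-1}c(n)\bigg(1+\big(4+o(1)\big)\frac{\log^2n}{hn}\bigg).
\end{equation}
An elementary disproof of the bound $\OO(1/n)$, independent of
\eqref{eq:aasy}, is given in Remark~\ref{rem:error}. (All references to
\cite{KM} are to the arXiv version.)

The proof in \cite{KM}, the only one known to us, has two laborious parts. To
obtain \eqref{eq:casy}, the range of summation is cut into a central box, where
Poisson summation is used, and a number of outer regions, which are estimated
one by one. To pass from $c(n)$ to $a(n)$, the hypotheses of a theorem of
Bender \cite{Be} are checked from \eqref{eq:casy}, which requires the
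asymptotics of the first and second derivatives of $r_n,s_n,t_n$ with respect
to $n$.

We replace both parts by one observation: \emph{the summand of \eqref{eq:c} is
a log-concave function of $(r,s,t)$ in the whole range $r,s\ge2$.} This is
proved by completing squares in two ways (Lemma~\ref{lem:concave}). It reduces
the evaluation of the sum to a Taylor expansion within a bounded number of
standard deviations of the maximum. Moreover, the sums $c(n)$ and $c(n-1)$ can
be expanded about the \emph{same} point. This gives $c(n)/c(n-1)\sim r_ns_n$,
and nothing else about $c(n)$ is needed for \eqref{eq:aasy}.

The exact formulae, the plan of expanding about the maximum, and the use of
Stirling's formula at that point are taken from \cite{KM}. That a convergent
sequence of log-concave densities has a common exponential majorant is well
known; see, for instance, Cule and Samworth \cite[proof of Prop.~2(c)]{CS}. The
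passage from a convolution bound to the coefficients of an exponential follows
Wright \cite{Wr} and Bender \cite{Be}. We prove what we need of all these,
assuming only the exponential formula and standard facts about the gamma
function.

In Section~\ref{sec:exact} we derive \eqref{eq:GF}. Section~\ref{sec:asy}
contains the main results, Theorems~\ref{thm:c} and~\ref{thm:a}, and deduces
them from the auxiliary results of Sections~\ref{sec:aux1} and~\ref{sec:aux2}.
The other asymptotic result of \cite{KM}, on the equation $X^\alpha=X^\beta$,
is an application of Hayman's theorem. For completeness, the independent
Section~\ref{sec:one} gives a condensed version of that argument.

\section{Commuting idempotents in $H\wr T_n$}\label{sec:exact}
\noindent
The elements of $H\wr T_n$ are the pairs $(f,\sigma)$ with $f:[n]\to H$ and
$\sigma\in T_n$. The product of $(f,\sigma)$ and $(g,\tau)$ is
$\big(i\mapsto f(i)g(\sigma i),\,\tau\circ\sigma\big)$.

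\begin{theorem}[{\cite[Cor.~7]{KM}}]\label{thm:exact}
The numbers $a(n)$ satisfy \eqref{eq:GF}.
\end{theorem}

\begin{proof}
The elements $X=(f,\sigma)$ and $Y=(g,\tau)$ solve \eqref{eq:XY} if and only if
$\sigma$ and $\tau$ are commuting idempotents and
\begin{equation}\label{eq:fg}
f(\sigma i)=g(\tau i)=1,\qquad f(i)g(\sigma i)=g(i)f(\tau i)
\qquad(i\in[n]).
\end{equation}
These conditions can be checked separately on each component of the graph with
edges $\{i,\sigma i\}$ and $\{i,\tau i\}$. By the exponential formula, it
suffices to show that there are $h^{n-1}c(n)$ solutions with connected graph.

The map $\sigma\tau$ is constant along edges, and it sends every point into its
own component. So the graph is connected precisely when $\sigma\tau$ takes a
single value $i_0$. In that case the images $A$ of $\sigma$ and $B$ of $\tau$,
which are also their sets of fixed points, satisfy
\[
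A\cap B=\tau(A)=\sigma(B)=\{i_0\}.
\]
Conversely, let $A$ and $B$ be sets with exactly one common point. Then these
requirements prescribe $\sigma$ and $\tau$ on $A\cup B$, and every choice of
$\sigma i\in A$ and $\tau i\in B$ for the remaining $i$ gives commuting
idempotents with constant product. Writing $|A|=r+1$ and $|B|=s$, we obtain
\[
\sum_{r+s\le n}\frac{n!\,s}{r!\,s!\,(n-r-s)!}\big((r+1)s\big)^{n-r-s}
\]
connected pairs $(\sigma,\tau)$. By the binomial theorem, this equals $c(n)$.

The first condition in \eqref{eq:fg} says that $f=1$ on $A$ and $g=1$ on $B$.
The second is then automatic for $i\in A\cup B$, and determines $g(i)$ for all
other $i$. Thus the free values are those of $f$ outside $A$ and those of $g$
on $A\setminus\{i_0\}$. There are $n-1$ of them.
\end{proof}

\section{Asymptotics of the number of commuting pairs}\label{sec:asy}
\noindent
For real $r,s,t$ we always write $m=n-r-s-t$. The summand of \eqref{eq:c}
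extends to the function
\[
F_n(r,s,t)=\frac{n!\,r^m s^{m+t+1}}
{\Gamma(r+1)\,\Gamma(s+1)\,\Gamma(t+1)\,\Gamma(m+1)},
\qquad r,s,t,m\ge0.
\]
With $\psi=\Gamma'/\Gamma$, the vanishing of the three partial derivatives of
$\log F_n$ is expressed by
\begin{align}
\frac mr-\log(rs)-\psi(r+1)+\psi(m+1)&=0,\label{eq:r}\\
\frac{m+t+1}s-\log(rs)-\psi(s+1)+\psi(m+1)&=0,\label{eq:s}\\
-\log r-\psi(t+1)+\psi(m+1)&=0.\label{eq:t}
\end{align}

\begin{theorem}\label{thm:c}
For large $n$, the system \eqref{eq:r}--\eqref{eq:t} has exactly one solution
$P_n=(r_n,s_n,t_n)$ with $r,s>0$ and $t,m\ge0$. As $n\to\infty$, we have
\begin{equation}\label{eq:rst}
r_n\sim s_n\sim\frac n{2\log n},\qquad t_n\sim2\log n,
\end{equation}
and $c(n)$ satisfies \eqref{eq:casy}. In particular, the last factor in
\eqref{eq:casy} may be replaced by $n/(4\log^2n)$. Furthermore,
\begin{equation}\label{eq:ratio}
\frac{c(n)}{c(n-1)}\sim r_ns_n\sim\frac{n^2}{4\log^2n}.
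\end{equation}
\end{theorem}

\begin{proof}
The assertions about $P_n$ are proved in Lemma~\ref{lem:max}.
Proposition~\ref{prop:sum} gives \eqref{eq:ratio}, as well as
$c(n)\sim(2\pi)^{3/2}F_n(P_n)\,r_ns_n\sqrt{t_n}/n$. Inserting the value of
$F_n(P_n)$ from Proposition~\ref{prop:value}, we obtain \eqref{eq:casy}.
\end{proof}

\begin{theorem}\label{thm:a}
For every finite group $H$ of order $h$, the number $a(n)$ of solutions of
\eqref{eq:XY} in $H\wr T_n$ satisfies \eqref{eq:aasy} as $n\to\infty$.
\end{theorem}

\begin{proof}
Put $\gamma_n=h^{n-1}c(n)/n!>0$ and $C(z)=\sum_{n\ge1}\gamma_nz^n$. Then
$\gamma_1=1$ and, by \eqref{eq:ratio},
\begin{equation}\label{eq:rho}
\rho_n:=\frac{\gamma_n}{\gamma_{n-1}}\sim\frac{hn}{4\log^2n}.
\end{equation}
The right-hand side is eventually increasing and tends to infinity. Hence,
uniformly in $j\ge2$, the quotient $\rho_j/\rho_{n-j+1}$ is at most
$\frac13+o(1)\le\frac12$ for $j\le n/4+2$, and at most $1+o(1)\le\frac98$ for
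$j\le n/2$. If $2\le k\le n/2$, then at least half of the indices
$j=3,\dots,k$ lie in the first range, so that, for large $n$,
\[
\frac{\gamma_k\gamma_{n-k}}{\gamma_2\gamma_{n-2}}
=\prod_{j=3}^k\frac{\rho_j}{\rho_{n-j+1}}\le\Big(\frac34\Big)^{k-2}.
\]
Summing over $k$, we get $[z^n]C(z)^2=2\gamma_{n-1}+\OO(\gamma_{n-2})$.

In particular, there is a constant $\kappa$ such that $C^2\le\kappa zC$
coefficientwise. By induction, $C^j\le(\kappa z)^{j-1}C$ for all $j\ge1$. For
large $n$ we have $\gamma_{n-2}=\max_{k\le n-2}\gamma_k$, and therefore
$[z^n]C^j\le\kappa^{j-1}\gamma_{n-2}$ for all $j\ge3$. Now \eqref{eq:GF} gives
\[
\frac{a(n)}{n!}=\sum_{j\ge1}\frac{[z^n]C^j}{j!}
=\gamma_n+\gamma_{n-1}+\OO(\gamma_{n-2})
=\gamma_n\Big(1+\frac{1+o(1)}{\rho_n}\Big),
\]
which is \eqref{eq:aasy}.
\end{proof}

\begin{remark}\label{rem:error}
Here is a direct way to see that the relative error cannot be $\OO(1/n)$. For
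$n\ge3$ there are $nh^{n-2}c(n-1)$ solutions with two components of sizes $1$
and $n-1$. An error $\OO(1/n)$ would therefore force
$c(n)\ge\delta n^2c(n-1)$ for some $\delta>0$, and so
$\liminf c(n)^{1/n}/n^2>0$. However, for fixed $0<\varepsilon<1$ and large $n$,
a term of \eqref{eq:c} is at most $4^n(\varepsilon n)^{2n+1}$ if
$r+s\le\varepsilon n$, and at most $4^nn^{2(1-\varepsilon)n+1}$ otherwise.
Hence $c(n)^{1/n}=o(n^2)$.

The slip in the proof of \cite[Theorem~10]{KM} is the claim that
$\gamma_{n-1}/\gamma_n$ is asymptotic to a constant multiple of $1/n$. The
estimates used there determine the logarithm of this quotient only up to
$o(\log n)$, and so miss the factor $\log^2n$ in \eqref{eq:rho}.
\end{remark}

\section{Auxiliary lemmas I: concavity and the maximum of $F_n$}
\label{sec:aux1}
\noindent
We use Stirling's formula and the following facts (cf.\ \cite[Ch.~I]{Er}). For
$z>0$ we have $\psi'(z)=\sum_{k\ge0}(z+k)^{-2}>1/z$, and, as $z\to\infty$,
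\begin{equation}\label{eq:psi}
\psi'(z)\sim\frac1z,\qquad \psi(z+1)=\log z+\frac1{2z}+\OO(z^{-2}).
\end{equation}
In particular, $\psi$ is increasing, and $\psi(z+1)=\log(z+1)+\OO(1)$ for
$z\ge0$. Let
\[
D_n=\{(r,s,t)\in\R^3:\ r,s\ge2,\ t\ge0,\ m\ge0\}.
\]

\begin{lemma}\label{lem:concave}
The function $\log F_n$ is strictly concave on $D_n$.
\end{lemma}

\begin{proof}
Take a line through a point $(r,s,t)$ of $D_n$. Write the velocities of
$r,s,t,m$ along it as $rx,sy,u,v$, respectively, so that $rx+sy+u+v=0$. The
second derivative of $\log F_n$ along the line is $-Q$, where
\begin{multline}\label{eq:Q}
Q=\big(m+r^2\psi'(r+1)\big)x^2+\big(m+t+1+s^2\psi'(s+1)\big)y^2\\
+\psi'(t+1)u^2+\psi'(m+1)v^2-2vx-2(u+v)y.
\end{multline}
Put $\mu=m+1$ and $\nu=t+1$. Since $\psi'(z)>1/z$, and $z^2/(z+1)>1$ for
$z\ge2$, we have
\[
Q>Q_0:=\mu x^2+(\mu+\nu)y^2+\frac{u^2}\nu+\frac{v^2}\mu-2vx-2(u+v)y.
\]
We complete squares in two ways, using $u+v=-rx-sy$ in the second:
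\begin{align*}
Q_0&=\mu\Big(x+y-\frac v\mu\Big)^2+\nu\Big(y-\frac u\nu\Big)^2-2\mu xy\\
&=\mu\Big(x-\frac v\mu\Big)^2+\frac{u^2}\nu+(\mu+\nu+2s)y^2+2rxy.
\end{align*}
The first line shows that $Q_0\ge0$ if $xy\le0$, and the second that $Q_0\ge0$
if $xy\ge0$.
\end{proof}

By the convexity of $\log\Gamma$, the denominator of $F_n$ is at least
$\Gamma(n/4+1)^4$. So Stirling's formula provides an absolute constant $K$
such that
\begin{equation}\label{eq:crude}
F_n(r,s,t)\le K^nr^ms^{m+t+1}\qquad(r,s,t,m\ge0).
\end{equation}

\begin{lemma}\label{lem:max}
For large $n$, the system \eqref{eq:r}--\eqref{eq:t} has exactly one solution
$P_n$ with $r,s>0$ and $t,m\ge0$. It satisfies \eqref{eq:rst}, and
$F_n(P_n)\ge n^{(2-o(1))n}$.
\end{lemma}

\begin{proof}
Let $P_n=(r,s,t)$ maximise $F_n$ on the compact set $D_n$. With
$q=\lfloor n/\log n\rfloor$ we have
\[
F_n(P_n)\ge F_n(q,q,0)\ge q^{2(n-2q)}=n^{(2-o(1))n}.
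\]
Each of $r$, $s$, $m$ and $m+t+1$ is at most $n$. Comparison with
\eqref{eq:crude} therefore gives
\begin{equation}\label{eq:rough}
m\sim n,\qquad\log r\sim\log s\sim\log n.
\end{equation}
In particular, $r,s>2$, $m>0$ and $m/r\to\infty$. If $t=0$, then
$\partial_t\log F_n=\log(m/r)+\OO(1)>0$, which is impossible at a maximum.
Hence $P_n$ is an interior point of $D_n$, and it solves
\eqref{eq:r}--\eqref{eq:t}. Substituting \eqref{eq:rough} into \eqref{eq:r} and
\eqref{eq:s}, we find $n/r\sim n/s\sim2\log n$. Then \eqref{eq:t} reads
$\psi(t+1)=\log(2\log n)+o(1)$, and \eqref{eq:rst} follows.

By Lemma~\ref{lem:concave}, there is no other solution in $D_n$. To exclude
solutions outside $D_n$, subtract \eqref{eq:t} from \eqref{eq:r} and
\eqref{eq:s}:
\begin{align}
m/r+\psi(t+1)&=\log s+\psi(r+1),\label{eq:r2}\\
(m+t+1)/s+\psi(t+1)&=\log s+\psi(s+1).\label{eq:s2}
\end{align}
If $s<2$, then \eqref{eq:s2} bounds $m+t$, after which \eqref{eq:t} bounds $r$;
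so $n$ is bounded. If $r<2$, then \eqref{eq:r2} gives $m=\OO(\log n)$ and
$t=\OO(s)$, whence $n=\OO(s)$. The left-hand side of \eqref{eq:s2} is then at
most $\log n+\OO(1)$, while the right-hand side is $2\log n+\OO(1)$; so again
$n$ is bounded.
\end{proof}

\section{Auxiliary lemmas II: evaluation of the sum}\label{sec:aux2}
\noindent
By a \emph{grid} we mean a translate of
$\delta_1\Z\times\delta_2\Z\times\delta_3\Z$. Its cells are the boxes with
sides $\delta_1,\delta_2,\delta_3$ centred at its points.

\begin{lemma}\label{lem:sum}
Let $\phi_n:\R^3\to[0,\infty)$ be log-concave functions converging to
$e^{-|\xi|^2/2}$ uniformly on bounded sets. Let $\Lambda_n$ be grids whose
cells have volume $V_n$ and diameter tending to $0$. Then
\[
V_n\sum_{\xi\in\Lambda_n}\phi_n(\xi)\longrightarrow(2\pi)^{3/2}.
\]
\end{lemma}

\begin{proof}
For large $n$ we have $0<\phi_n\le2$ on the closed unit ball, and
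$\phi_n\le e^{-1/3}\phi_n(0)$ on the unit sphere. Log-concavity along rays
gives $\phi_n(\xi)\le e^{-|\xi|/3}\phi_n(0)$ for $|\xi|\ge1$. Hence
$\phi_n(\xi)\le3e^{-|\xi|/3}$ everywhere. The expression in the lemma is the
integral of the step function which equals $\phi_n(\xi)$ on the cell with
centre $\xi$. These step functions tend to $e^{-|\xi|^2/2}$ pointwise, and are
eventually bounded by $3e^{-(|\xi|-1)/3}$. Dominated convergence completes the
proof.
\end{proof}

\begin{proposition}\label{prop:sum}
As $n\to\infty$, we have
\begin{equation}\label{eq:sum}
c(n)\sim r_ns_n\,c(n-1)\sim(2\pi)^{3/2}F_n(P_n)\frac{r_ns_n\sqrt{t_n}}n.
\end{equation}
\end{proposition}

\begin{proof}
For $\xi\in\R^3$ put
\[
P_n(\xi)=\Big(r_n+\frac{r_n}{\sqrt n}\xi_1,\ s_n+\frac{s_n}{\sqrt n}\xi_2,\
t_n+\sqrt{t_n}\,\xi_3\Big).
\]
The points $\xi$ with $P_n(\xi)\in\Z^3$ form a grid. Its cells have volume
$n/(r_ns_n\sqrt{t_n})$, and their diameter tends to $0$ by \eqref{eq:rst}. Let
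\[
\phi_n(\xi)=\frac{F_n(P_n(\xi))}{F_n(P_n)},\qquad
\widetilde\phi_n(\xi)=r_ns_n\frac{F_{n-1}(P_n(\xi))}{F_n(P_n)},
\]
where these functions are taken to be $0$ if $P_n(\xi)$ lies outside $D_n$ or
$D_{n-1}$, respectively. Both are log-concave by Lemma~\ref{lem:concave}.

Let $\xi$ range over a bounded set; the estimates in this paragraph are uniform
in $\xi$. On the segment from $P_n$ to $P_n(\xi)$, parametrised by $[0,1]$, we
have $r\sim r_n$, $s\sim s_n$, $t\sim t_n$ and $m\sim n$. In particular, the
segment lies in $D_{n-1}\subset D_n$ for large $n$. In the notation of
\eqref{eq:Q},
\[
x=\frac{\xi_1+o(1)}{\sqrt n},\qquad y=\frac{\xi_2+o(1)}{\sqrt n},\qquad
u=\sqrt{t_n}\,\xi_3,\qquad u,v=o(\sqrt n).
\]
By \eqref{eq:psi}, the first three terms of \eqref{eq:Q} tend to
$\xi_1^2,\xi_2^2,\xi_3^2$, and the other three tend to $0$. As $P_n$ is a
critical point of $\log F_n$, Taylor's theorem gives
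$\phi_n(\xi)\to e^{-|\xi|^2/2}$. The function $\widetilde\phi_n$ has the same
limit, because
\[
F_{n-1}(r,s,t)=\frac m{nrs}F_n(r,s,t).
\]

Lemma~\ref{lem:sum} now yields \eqref{eq:sum} with the sums for $c(n)$ and
$c(n-1)$ restricted to $r,s\ge2$. By \eqref{eq:crude}, the omitted terms, which
have $r\le1$ or $s\le1$, add up to at most $n^{(1+o(1))n}$. They are
negligible, since $F_n(P_n)\ge n^{(2-o(1))n}$.
\end{proof}

\begin{proposition}\label{prop:value}
Writing $(r,s,t)$ for $P_n$, we have, as $n\to\infty$,
\[
F_n(P_n)\sim e^{\frac ns(n-r+\frac12)-3n+2r+2s+t+1}
\Big(\frac ns\Big)^n\sqrt{\frac s{(2\pi)^3rt}}.
\]
\end{proposition}

\begin{proof}
Put $\lambda=\log(rs)-\psi(m+1)$. Equations \eqref{eq:r}--\eqref{eq:t} become
\begin{equation}\label{eq:lambda}
\begin{gathered}
\psi(r+1)=\frac mr-\lambda,\qquad\psi(s+1)=\frac{m+t+1}s-\lambda,\\
\psi(t+1)=\log s-\lambda.
\end{gathered}
\end{equation}
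Consequently,
\[
\sum_{z=r,s,t,m}z\psi(z+1)=2m+t+1+m\log r+(m+t)\log s-n\lambda.
\]
By \eqref{eq:psi}, Stirling's formula can be written as
\[
\log\Gamma(z+1)=z\psi(z+1)-z-\tfrac12+\tfrac12\log(2\pi z)+o(1).
\]
We apply this to the four factors in the denominator of $F_n$, and the usual
form to $n!$. Since $m\sim n$, the result is
\[
\log F_n(P_n)=n\log n+n\lambda-2m-t+1
+\tfrac12\log\frac s{(2\pi)^3rt}+o(1).
\]
Here $-2m-t=-2n+2r+2s+t$. Finally, the second equation in \eqref{eq:lambda},
together with \eqref{eq:psi} and $n/s^2\to0$, gives
\[
n\lambda=\frac ns\Big(n-r+\frac12\Big)-n-n\log s+o(1).\qedhere
\]
\end{proof}

This completes the proofs of Theorems~\ref{thm:c} and~\ref{thm:a}.

\section{Equations in one variable}\label{sec:one}
\noindent
The method of this section is that of \cite[Secs.~2 and~3]{KM}; only the
computation is shortened. Let $0<\alpha<\beta$ be integers, let
$p=\beta-\alpha$, and let $\iota_H(k)$ be the number of $x\in H$ with $x^k=1$.
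Put $\theta=z\,d/dz$ and
\[
\Delta_0=hz,\qquad\Delta_j=hz\exp(\Delta_{j-1}),\qquad
G=\frac1h\sum_{d\mid p}\iota_H(p/d)\frac{\Delta_\alpha^d}d.
\]
We quote two facts about the entire functions which are admissible in the sense
of Hayman \cite{Ha} (see also \cite[Sec.~VIII.5]{FS}). First, their class
contains $e^{hz}$ and is closed under exponentiation, as well as under
multiplication by, and substitution into, non-constant real polynomials with
positive leading coefficient. Thus $e^G$ is admissible. Second, admissibility
of $e^G$ implies
\begin{equation}\label{eq:Hayman}
[z^n]e^G\sim\frac{e^{G(\zeta)}}{\zeta^n\sqrt{2\pi\,\theta^2G(\zeta)}},
\end{equation}
where $\zeta=\zeta_n$ is the positive root of $\theta G(\zeta)=n$.

\begin{theorem}[{\cite[Theorem~3]{KM}}]
As $n\to\infty$, the number of solutions of $X^\alpha=X^\beta$ in $H\wr T_n$ is
asymptotic to
\[
\Big(\frac n{e\zeta}\Big)^n\frac{e^{G(\zeta)}}
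{\sqrt{p\,\Delta_1(\zeta)\cdots\Delta_{\alpha-1}(\zeta)\,
\log^{(\alpha-1)}(p^{-1}\log n)}},
\]
where $\log^{(k)}$ denotes the $k$-fold iterated logarithm.
\end{theorem}

The form displayed in \cite{KM} results from using $\theta G(\zeta)=n$ to
eliminate the term $d=p$ of $G(\zeta)$.

\begin{proof}
A map $\sigma$ satisfies $\sigma^\alpha=\sigma^\beta$ precisely when each of
its components is a cycle, of some length $d\mid p$, of rooted trees of height
at most $\alpha$. Then $(f,\sigma)$ is a solution if and only if the product of
the values of $f$ around each cycle has trivial $(p/d)$-th power. On a
component with $k$ points this leaves $h^{k-1}\iota_H(p/d)$ choices for $f$.
Since $\Delta_\alpha$ counts the trees with weight $h$ per vertex, the
solutions have exponential generating function $e^G$.

The functions $L_j=\theta\Delta_j/\Delta_j$ satisfy $L_0=1$ and
$L_j=1+\Delta_{j-1}L_{j-1}$. Hence, as $z\to+\infty$,
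\begin{gather*}
L_\alpha=1+\sum_{i=0}^{\alpha-1}\Delta_i\cdots\Delta_{\alpha-1}
\sim\Delta_0\cdots\Delta_{\alpha-1},\\
0\le\theta L_\alpha\le(L_0+\dots+L_{\alpha-1})L_\alpha=o(L_\alpha^2).
\end{gather*}
It follows that $\theta G\sim h^{-1}\Delta_\alpha^pL_\alpha$ and
$\theta^2G\sim pL_\alpha\,\theta G$. At $z=\zeta$, the second relation gives
$\theta^2G\sim pn\Delta_0\cdots\Delta_{\alpha-1}$. Since
$\log\Delta_j\sim\Delta_{j-1}$, the first gives
$\log n\sim p\Delta_{\alpha-1}$, and so
$\Delta_0\sim\log^{(\alpha-1)}(p^{-1}\log n)$. It remains to insert these
estimates into \eqref{eq:Hayman} and to multiply by $n!$.
\end{proof}

\end{document}
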